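# Minimally nonideal matrices: universality, circulant cores, and the projective plane conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimally nonideal (mni) clutters are the minimal obstructions to integrality of set covering polyhedra. By Lehman's theorem, every nondegenerate one consists of a square regular *core* and some larger members. We prove four results.

1. Every ideal clutter is a minor of an mni clutter whose core is an odd cycle. Consequently, recognizing mni matrices is coNP-complete.
2. The Fano plane is the only projective plane that is a core. This answers a question of Cornuéjols, Guenin and Tunçel and proves a conjecture of Mayhew, Pivotto and Royle.
3. The Lehman parameters of every core satisfy $4d\le 3\min(r,s)+13$.
4. The circulant $C_n^r$ is a core if and only if $r$ divides $n+1$.

## 1. Introduction

A *clutter* $\mathcal C$ on a finite set $E$ is a family of subsets, its *members*, none containing another. We identify sets with incidence vectors and clutters with 0/1 matrices. The clutter is *ideal* if all vertices of

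$$Q(\mathcal C)=\{x\in\mathbb R^E_{\ge0}: x(C)\ge1 \text{ for all } C\in\mathcal C\}$$

are integral. The *deletion* $\mathcal C\backslash e$ consists of the members avoiding $e$. The *contraction* $\mathcal C/e$ consists of the minimal sets of the form $C\setminus\{e\}$. *Minors* are obtained by repeating these operations. A clutter is *minimally nonideal* (mni) if it is not ideal but all its proper minors are.

A *cover* is a set meeting every member, and the minimal covers form the *blocker* $b(\mathcal C)$. The circulant $C_n^r$ is the clutter of all sets of $r$ consecutive elements of $\mathbb Z_n$.

Bianchi, Nasini, Tolomei and Torres [4] described the integer hull of $Q(\mathcal C)$ for circular matrices. Apart from the defining constraints and the rank constraint, every facet comes from a circulant minor. The general question behind such results is which minors obstruct integrality in set covering. For set packing, the strong perfect graph theorem [6] gives a complete answer. For set covering, the main structural result is due to Lehman. Below, $[P]$ is 1 if the statement $P$ holds and 0 otherwise.

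**Lehman's theorem** ([14]; see [7, Chapter 4]). *Let $\mathcal C$ be an mni clutter on $n$ elements. Suppose it is* nondegenerate*, meaning that it is not isomorphic to $\{\{1,2\},\dots,\{1,n\},\{2,\dots,n\}\}$ with $n\ge4$. Then:*

- *$b(\mathcal C)$ is also a nondegenerate mni clutter.*
- *$\mathcal C$ has exactly $n$ minimum members $A_1,\dots,A_n$, of size $r\ge2$, and exactly $n$ minimum covers $B_1,\dots,B_n$, of size $s\ge2$. Each element lies in $r$ of the $A_i$ and in $s$ of the $B_i$.*
- *We have $d:=rs-n\ge1$, and with a suitable numbering*

$$|A_i\cap B_j|=1+d[i=j],\tag{1}$$

$$|\{i: e\in A_i,\ f\in B_i\}|=1+d[e=f].\tag{2}$$

- *$\frac1r\mathbf 1$ is the only fractional vertex of $Q(\mathcal C)$.*

The matrix $A$ with rows $A_i$ is the *core* of $\mathcal C$. A square 0/1 matrix satisfying (1) for some square 0/1 matrix $B$ and some $d\ge1$ is a *Lehman matrix*. Regularity and (2) then follow automatically [5]. Classifying mni clutters therefore involves two problems: which Lehman matrices are cores, and which members can be added to a core.

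### Previous results

- Cornuéjols and Novick [10] showed that the mni circulants $C_n^r$ are the odd cycles $C_n^2$ and ten others. They built further mni clutters by adding members to these. They conjectured that all large cores are odd cycles or their partners $C_n^{(n+1)/2}$.
- Wang [19] disproved that conjecture with a square mni matrix for each $r\ge3$. Further examples are due to Lütolf and Margot [15] and to Aguilera, Katz and Tolomei [2].
- Projective planes are the only known infinite family of Lehman matrices with $d\ge2$, and Moore graphs give sporadic examples [17]. Novick showed that the Fano plane is the only nondegenerate plane that is itself mni (see [9]).
- Cornuéjols, Guenin and Tunçel [9, Question 6] asked whether any other plane is a *core*. Kashiwabara and Sakuma [13] call this a famous open question. Mayhew, Pivotto and Royle [17] conjectured that the answer is no, and settled orders 2 and 3.

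### New results

**Theorem A (universality).** *Let $\mathcal H$ be a clutter on $m$ elements, with $m\ge3$ odd, and let $n\ge 9m$ be odd. There is an explicit clutter $\mathcal M$, consisting of $C_n^2$ and $|\mathcal H|$ larger members, such that $\mathcal H$ is a proper minor of $\mathcal M$, and $\mathcal M$ is mni if and only if $\mathcal H$ is ideal.*

The condition on $m$ can always be met by adding unused elements. So the proper minors of mni clutters are exactly the ideal clutters. This is an analogue of the theorem of Mayhew, Newman and Whittle [16] on excluded minors for real-representable matroids.

**Corollary A′.** *Deciding whether a given 0/1 matrix is mni is coNP-complete. For odd $n\to\infty$, there are $2^{2^{\Theta(n)}}$ nonisomorphic mni clutters with core $C_n^2$.*

Thus, unless NP = coNP, mni clutters have no efficiently checkable description like that of minimally imperfect graphs. The other three theorems concern cores.

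**Theorem B (projective planes).** *The incidence matrix of a projective plane of order $q\ge2$ is a core if and only if $q=2$. The adjacency matrix of a Moore graph of diameter two is a core if and only if the graph is the pentagon or the Petersen graph.*

**Theorem C.** *Every nondegenerate mni clutter satisfies $4d\le3\min(r,s)+13$.*

Equation (1) gives only $d\le\min(r,s)-1$, with equality for every projective plane.

**Theorem D (circulants).** *For $2\le r<n$, the circulant $C_n^r$ is a core if and only if $r$ divides $n+1$. In particular, every pair $r,s\ge2$ occurs in Lehman's theorem with $d=1$.*

## 2. Preliminaries

We use the following standard facts [7]. The vertices of $Q(\mathcal C)$ lie in $[0,1]^E$, and the integral ones are the minimal covers. The polyhedron $Q(\mathcal C/e)$ is the face $x_e=0$ of $Q(\mathcal C)$, and $Q(\mathcal C\backslash e)$ is the projection of $Q(\mathcal C)$ along $x_e$. Minors of ideal clutters are ideal, and $b(b(\mathcal C))=\mathcal C$.

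A Lehman matrix $A$ determines $B$ and $d$. Indeed, (1) reads $AB^T=J+dI$, where $J$ is the all-ones matrix, so $B^T=\frac1rJ+dA^{-1}$. Since $B$ is nonsingular, it has a zero entry. Hence the smallest entry of $A^{-1}$ is $-1/(rd)$, which determines $d$ and then $B$.

Call a clutter on $n$ elements *$r$-cored*, for $r\ge2$, if its minimum members have size $r$ and form a nonsingular $n\times n$ matrix with all column sums $r$. In that case $\frac1r\mathbf 1$ is a vertex of $Q(\mathcal C)$.

**Lemma 1.** *An $r$-cored clutter $\mathcal C$ is mni if and only if $\frac1r\mathbf 1$ is the only fractional vertex of $Q(\mathcal C)$.*

*Proof.* Necessity is part of Lehman's theorem. Conversely, suppose that this is the only fractional vertex. No face $x_e=0$ contains it, so every $\mathcal C/e$ is ideal.

Every vertex of $Q(\mathcal C\backslash e)$ is the projection of a vertex of $Q(\mathcal C)$. The projection of $\frac1r\mathbf 1$ is not a vertex, because only $n-r<n-1$ constraints are tight there. So every $\mathcal C\backslash e$ is ideal. ∎

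## 3. Universality

### The construction

Let $\mathcal H$ have ground set $\{0,\dots,m-1\}$. On the cycle $\mathbb Z_n$, *mark* the elements

$$u_j=9j,\qquad v_j=9j+3,\qquad w_j=9j+6\qquad(0\le j<m).$$

For $H\in\mathcal H$, put

$$R_H=\{u_0,\dots,u_{m-1}\}\cup\{v_j,w_j: j\in H\}.$$

Let $\mathcal R=\{R_H:H\in\mathcal H\}$, regarded as a clutter on $\mathbb Z_n$, and let $\mathcal M=C_n^2\cup\mathcal R$. No two marked elements are adjacent, and $|R_H|\ge3$. Hence $\mathcal M$ is a 2-cored clutter.

The gaps between cyclically consecutive elements of $R_H$ have length $3$, $9$, $n-9(m-1)$ or $n-9(m-1)-6$. **All these lengths are odd.** Adding sets with odd gaps to an odd cycle goes back to [10]. The new ingredients are the common elements $u_j$ and the doubled elements $v_j,w_j$, which stop the cycle from linking different elements of $\mathcal H$.

### Proof of Theorem A

Deleting the unmarked elements removes every edge of the cycle. Contracting all $u_j$ and $w_j$ then leaves a copy of $\mathcal H$. So $\mathcal H$ is a proper minor of $\mathcal M$, and it is ideal if $\mathcal M$ is mni.

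Now assume that $\mathcal H$ is ideal.

*Step 1: $\mathcal R$ is ideal.* A vertex of $Q(\mathcal R)$ vanishes on zero columns, and it is positive on at most one column from each set of identical columns. So it suffices to consider a vertex $(z,y)$ of

$$\{(z,y)\ge0: z+y(H)\ge1\text{ for all }H\in\mathcal H\}.$$

If $z=0$, then $y$ is a vertex of $Q(\mathcal H)$ and is integral. If $z\ge1$, then $(z,y)=(1,0)$. The case $0<z<1$ is impossible, because then $(z,y)=z\,(1,0)+(1-z)\,(0,y/(1-z))$ is a proper convex combination of feasible points.

*Step 2: blocks.* Let $x\ne\frac12\mathbf 1$ be a vertex of $Q(\mathcal M)$. By Lemma 1, it suffices to show that $x$ is integral.

Call a member $C$ *tight* if $x(C)=1$. Since $n$ is odd and $x\neq\frac12\mathbf 1$, some edge of the cycle is not tight. The tight edges therefore divide $\mathbb Z_n$ into paths, possibly single points, which we call *blocks*. Along each block, $x$ alternates between two values $\xi$ and $1-\xi$.

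Call a tight member $R_H$ *passive* if some block contains two of its elements, and *active* otherwise. A passive member has two consecutive elements in one block. They are at odd distance along that block, so their $x$-values sum to 1. Hence $x$ vanishes on the rest of that member.

Let $Z$ be the union of the active members. We claim that **each block contains at most one element of $Z$**. Suppose that distinct $e,f\in Z$ lie in one block, and consider the subpath from $e$ to $f$.

- If the subpath contains some $u_j$, we may assume $e\ne u_j$. An active member containing $e$ also contains $u_j$.
- Otherwise $\{e,f\}=\{v_j,w_j\}$ for some $j$. An active member containing $e$ also contains $f$.

In both cases an active member has two elements in one block, a contradiction.

*Step 3: rounding.* The point $x$ lies in $Q(\mathcal R)$. Let $y$ be a vertex of the smallest face of $Q(\mathcal R)$ containing $x$. By Step 1, $y$ is a 0/1 vector. It vanishes wherever $x$ does, and $y(R_H)=1$ for every tight $R_H$.

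If $e\in Z$ and $x_e=1$, then $x$ vanishes on the rest of an active member containing $e$. So does $y$, and hence $y_e=1$. Thus $y_e=x_e$ for every $e\in Z$ at which $x$ is integral.

Define a 0/1 vector $x'$ that alternates along each block, as follows.

- On a block where $x$ is integral, let $x'=x$.
- On any other block containing an element $e\in Z$, choose the alternation with $x'_e=y_e$.
- On the remaining blocks, choose either alternation.

By Step 2, $x'$ is well defined, and it agrees with $y$ on $Z$.

Every constraint that is tight at $x$ holds with equality at $x'$. This is clear for nonnegativity constraints and for edges. For active members it follows from $x'=y$ on $Z$. A passive member has two elements at odd distance in a block, whose $x'$-values sum to 1, and $x'$ vanishes on its other elements.

Since $x$ is a vertex, these equations have a unique solution. Hence $x=x'$ is integral. ∎

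### Proof of Corollary A′

*Complexity.* Ding, Feng and Zang [11] proved that deciding whether a 0/1 matrix is ideal is coNP-complete. Theorem A reduces this problem in polynomial time to recognizing mni matrices.

For membership in coNP, note that one can test in polynomial time whether a clutter is one of the degenerate mni clutters, and whether it is $r$-cored. If it is neither, it is not mni. If it is $r$-cored and not mni, Lemma 1 gives a second fractional vertex as a certificate.

*Counting.* The upper bound $2^{2^n}$ is trivial. For the lower bound we use a family of ideal clutters of a type familiar from [1].

Take $k\ge2$ disjoint pairs $\{i,i'\}$. An *even transversal* contains one element from each pair and an even number of primed elements. Let $\mathcal H$ consist of the $k$ pairs and any family of even transversals. We check that every vertex $x$ of $Q(\mathcal H)$ is integral.

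If at most one transversal is tight, the tight constraints form a totally unimodular system, so $x$ is integral.

Otherwise, let $T\neq T'$ be tight. They differ in at least two pairs, and $x(T)+x(T')=2$. So they differ in exactly two pairs, both pairs are tight, and $x=0$ on $T\cap T'$. The partners of the elements of $T\cap T'$ have value 1.

If $x$ is fractional, it is therefore fractional on exactly the four elements of those two pairs. Every tight transversal then contains $T\cap T'$, and so by parity equals $T$ or $T'$. The tight constraints on the four fractional coordinates form a 4-cycle, whose matrix is singular. This contradicts $x$ being a vertex.

There are $2^{2^{k-1}}$ choices of $\mathcal H$. Apply Theorem A with $k=\lfloor (n-9)/18\rfloor$ and $m=2k+1$. Different choices give different clutters $\mathcal M$. An isomorphism between two of them preserves the cycle, so each isomorphism class contains at most $2n$ of them. ∎

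*Remark.* Let $\mathcal H$ be the clutter of triangles of $K_4$, which is ideal but does not pack [18]. Then $\mathcal M$ is mni with $d=1$ but is not minimally nonpacking, contrary to a conjecture in [8]. We claim no priority for this consequence.

## 4. Projective planes

The difficulty in showing that a Lehman matrix is not a core is that the added members are unknown. The next lemma handles all possible completions at once.

In this section and the next, $\mathcal C$ is a nondegenerate mni clutter, with notation as in Lehman's theorem.

**Lemma 2 (the alternative).** *Let $S\subseteq\{1,\dots,n\}$ satisfy:*

*(i) every element lies in some $B_i$ with $i\in S$;*

*(ii) every element lies in some $A_i$ with $i\notin S$.*

*Then at least one of the following exists:*

*(R) a member $R$ with $|R|>r$ and $|R\cap B_i|=1$ for all $i\in S$;*

*(N) a minimal cover $N$ with $|N|>s$ and $|N\cap A_i|=1$ for all $i\notin S$.*

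*Proof.* Suppose (R) fails. Consider the face

$$G=\{x\in Q(\mathcal C): x(A_i)=1\text{ for all }i\notin S\}.$$

It is bounded by (ii). Let $\bar x$ be the average of the vectors $B_i$ with $i\in S$. Then $\bar x\in G$ by (1). All coordinates of $\bar x$ are positive by (i). Since (R) fails, $\bar x(R)>1$ for every member $R$ outside the core.

Put $x=\bar x+\varepsilon(\bar x-\frac1r\mathbf 1)$. Then $x(A_i)-1=(1+\varepsilon)(\bar x(A_i)-1)$ for every $i$, so $x\in G$ for small $\varepsilon>0$. Moreover $x(E)=s+\varepsilon d/r>s$.

Hence $G$ has a vertex with coordinate sum greater than $s$. This vertex is not $\frac1r\mathbf 1$, whose coordinate sum is $n/r<s$. By Lehman's theorem it is integral, and it gives (N). ∎

Define the *pencil* of an element $e$ to be $\Pi_e=\{i:e\in A_i\}$. Equation (2) implies:

**(P)** If $f\ne e$, then exactly one $i\in\Pi_e$ satisfies $f\in B_i$.

Summing (2) over the elements of a set $R$ or $N$ gives

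$$\sum_{i\in\Pi_e}\rho_i=u+d[e\in R],\qquad\text{where }\rho_i=|R\cap B_i|-1,\quad u=|R|-r,\tag{3}$$

$$\sum_{i:\,f\in B_i}\sigma_i=t+d[f\in N],\qquad\text{where }\sigma_i=|N\cap A_i|-1,\quad t=|N|-s.\tag{4}$$

In case (R), we have $u\ge1$, and $\rho$ is nonnegative and vanishes on $S$. In case (N), we have $t\ge1$, and $\sigma$ is nonnegative and vanishes outside $S$.

**Lemma 3.** *Suppose that $r\ge4$ and $A_i\subseteq B_i$ for all $i$. Suppose that distinct elements $a,b,c$ satisfy*

$$a,b\in A_1,\qquad a,c\in A_2,\qquad b,c\in A_3,\qquad B_3\cap(B_1\cup B_2)=\{b,c\}.$$

*Put $S=(\Pi_a\cup\Pi_b\cup\Pi_c)\setminus\{1,2\}$ and $W=E\setminus(B_1\cup B_2\cup B_3)$. Then there is a cover $N\supseteq W$ with $|N\cap A_i|=1$ for all $i\notin S$. Moreover, $r=4$.*

*Proof.* For $i\ne j$ we have $|A_i\cap A_j|\le|A_i\cap B_j|=1$. Hence

$$\Pi_a\cap\Pi_b=\{1\},\qquad\Pi_a\cap\Pi_c=\{2\},\qquad\Pi_b\cap\Pi_c=\{3\}.$$

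*Condition (i) holds.* By (P), an element outside $B_1$ lies in some $B_i$ with $i\in\Pi_b\setminus\{1\}\subseteq S$. Similarly, an element outside $B_2$ lies in some $B_i$ with $i\in\Pi_c\setminus\{2\}\subseteq S$. By (P) again, $B_1\cap B_2=\{a\}$. Finally, $a\in B_i$ for every $i\in\Pi_a\setminus\{1,2\}$.

*Condition (ii) holds.* The elements $a,b,c$ lie in $A_1\cup A_2$. Any other element lies in $r\ge4$ of the sets $A_i$, and at most three of these have $i\in S$.

*Case (R) is impossible.* Applying (3) at $b$, $c$ and $a$ gives

$$\rho_1=u+d[b\in R],\qquad \rho_2=u+d[c\in R],\qquad \rho_1+\rho_2=u+d[a\in R].$$

Since $u\ge1$, this forces $a\in R$ and $b,c\notin R$. Then $R\cap B_i=\{a\}$ for all $i\in\Pi_a\setminus\{1,2\}$, so $R\subseteq B_1\cup B_2$ by (P). Therefore $R$ misses the cover $B_3$, a contradiction.

Lemma 2 now gives a cover $N$ as in (N).

*The cover $N$ contains $W$.* Let $j\in\Pi_c\setminus\{2,3\}$, and let $f$ be the unique element of $A_1\cap B_j$. We have $f\ne c$, since $c\notin A_1$. So $j$ is the only index $i\in\Pi_c$ with $f\in B_i$. As $a\in B_2$ and $b\in B_3$, it follows that $f\notin\{a,b\}$.

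By (P), the only index $i\in\Pi_a\cup\Pi_b$ with $f\in B_i$ is then $i=1$, and $\sigma_1=0$. So (4) at $f$ gives $\sigma_j\ge t$. By symmetry, $\sigma_k\ge t$ for all $k\in\Pi_b\setminus\{1,3\}$.

By (P), every $g\in W$ lies in $B_j\cap B_k$ for some such $j$ and $k$, and these indices are distinct. Now (4) at $g$ gives $t+d[g\in N]\ge2t$. Hence $g\in N$.

*We have $r=4$.* The inclusions $A_i\subseteq B_i$ give $d=r-1$ and $s\ge r$. So

$$n\ge r^2-r+1>3r-3=|\Pi_a\cup\Pi_b\cup\Pi_c|.$$

Choose an index $i$ outside these three pencils. The set $A_i$ meets each of $B_1,B_2,B_3$ exactly once. Therefore $1=|N\cap A_i|\ge|W\cap A_i|\ge r-3$. ∎

### Proof of Theorem B

The Fano plane is known to be mni [7]. Suppose that a plane of order $q\ge3$ is the core of $\mathcal C$. Since $A$ determines $B$, we have $B_i=A_i$ for all $i$, and $r=q+1$. Lemma 3 applies to any three noncollinear points $a,b,c$. It gives $r=4$, so $q=3$.

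The case $q=3$ is known [17], but it also follows quickly from Lemma 3. A *quadrilateral* is a set of four lines, no three concurrent. Its *vertices* are the six pairwise intersections.

Fix a triangle $a,b,c$. Let $T$ be the set of the six other points on its sides. The set $W$ consists of the four points off its sides. Exactly four lines avoid $a,b,c$, and each point of $T$ lies on exactly two of them. Thus $T$ is the vertex set of a quadrilateral.

Each of these four lines contains a point of $W\subseteq N$ and meets $N$ exactly once. Hence $N\cap T=\emptyset$. Also, $N$ meets the line $bc$, and it meets each of $ab$ and $ac$ exactly once. It follows that $N=W\cup\{b,c\}$.

The vertex set of every quadrilateral $\ell_1,\dots,\ell_4$ has this form for a suitable triangle. Take $b=\ell_1\cap\ell_2$ and $c=\ell_3\cap\ell_4$. There is one line through $b$ other than $\ell_1,\ell_2,bc$, and one line through $c$ other than $\ell_3,\ell_4,bc$. Let $a$ be their intersection.

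So the vertex set of every quadrilateral is a cover of $\mathcal C$. The same holds for $b(\mathcal C)$, which is mni with the same core. In particular, $T$ is a cover of $b(\mathcal C)$, so $T$ contains a member of $\mathcal C$. But $T$ is disjoint from the cover $N$, a contradiction.

Now let $A$ be the adjacency matrix of a Moore graph of diameter two and degree $r$. Then $A(A+I)=J+(r-1)I$. So the $A_i$ are the open neighbourhoods and the $B_i$ are the closed neighbourhoods. By [12], $r\in\{2,3,7,57\}$.

For $r=2$ the graph is the pentagon, and $A$ is isomorphic to $C_5^2$. For $r=3$ it is the Petersen graph, and $A$ is the clutter of triangles of $K_5$. This is the core of the mni clutter of odd circuits of $K_5$ [18].

Suppose $r\ge7$. Take a path $b,v_1,a,v_2$ in the graph. Choose a neighbour $c\ne a$ of $v_2$ that is not adjacent to $b$. This is possible because $b$ and $v_2$ have only one common neighbour. Let $v_3$ be the common neighbour of $b$ and $c$.

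The graph has girth five, so the closed neighbourhood of $v_3$ meets those of $v_1$ and $v_2$ exactly in $b$ and $c$, respectively. If $A$ were a core, Lemma 3 applied to the rows $v_1,v_2,v_3$ would give $r=4$, a contradiction. ∎

Every set meeting all lines of the Fano plane contains a line, so no member can be added to that core. The Fano plane is therefore the only mni clutter whose core is a projective plane. This is the full conjecture of [17].

## 5. Proof of Theorem C

We prove $4d\le3r+13$. Applying this to $b(\mathcal C)$ gives the bound with $s$. Since $r\ge d+1$, we may assume $d\ge5$.

*The configuration.* Fix an element $p$. By (2), there are $d+1$ indices $i$ with $p\in A_i\cap B_i$. Call three of them $1,3,4$. By (2) again, the sets $A_1,A_3,A_4$ pairwise meet only in $p$.

Choose $a\in A_1\setminus\{p\}$. Choose another index in $\Pi_a$ and call it $2$. Then $a$ lies in $A_1$ and $A_2$, but not in $A_3$ or $A_4$.

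For each $i$, the set $A_i\cap B_i$ has $d+1$ elements, and any other $A_j$ contains at most one of them. So for $i=1,\dots,4$ we can choose $b_i\in A_i$ lying in none of the other three of $A_1,\dots,A_4$. Put

$$X=\{a,b_1,b_2,b_3,b_4\},\qquad S=\Big(\bigcup_{e\in X}\Pi_e\Big)\setminus\{1,2,3,4\}.$$

*Claim.* There is no nonnegative vector $\rho$ vanishing on $S$ such that, for some integer $u\ge1$ and some set $R$,

$$\sum_{i\in\Pi_e}\rho_i=u+d[e\in R]\qquad\text{for all }e\in E.$$

Indeed, the equation at $b_i$ gives $\rho_i\in\{u,u+d\}$ for $i=1,\dots,4$. The equation at $a$ then gives $2u\equiv u\pmod d$, so $u\ge d$. The equation at $p$ gives $3u\le\rho_1+\rho_3+\rho_4\le u+d$, a contradiction. This proves the claim.

*Applying Lemma 2.* By (3), the claim excludes (R).

The claim also gives (i). If some $g$ lay in no $B_i$ with $i\in S$, then by (2) the choice $\rho_i=[g\in B_i]$, $u=1$, $R=\{g\}$ would contradict it.

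For (ii), the elements of $X$ lie in $A_1\cup\dots\cup A_4$. For $f\notin X$, there are $d+1\ge6$ indices $i$ with $f\in A_i\cap B_i$, and by (P) at most five of them belong to $S$.

So there is a minimal cover $N$ as in (N). Define $t$ and $\sigma$ as in (4), and put

$$M=\sum_i\sigma_i=r|N|-n=rt+d.$$

*First estimate.* Every $\sigma_j$ is at most $t$. Otherwise (4) would give $B_j\subseteq N$, contradicting the minimality of $N$.

Since $|N|>s\ge d+1\ge6$, there is an element $f\in N\setminus X$. By (P), the sum in (4) at $f$ has at most five nonzero terms. Hence $t+d\le5t$, that is,

$$d\le4t.\tag{5}$$

*Second estimate.* Let $X_1=\{a,b_1\}$, and let $X_i=\{b_i\}$ for $i=2,3,4$. Fix $i\le4$. For $f\in(A_i\cap B_i)\setminus X_i$, put $K_f=\{j\ne i: f\in B_j\}$. These sets have three properties.

- They are pairwise disjoint, by (1).
- They avoid $\Pi_e$ for every $e\in X_i$. This follows from (P), since $i\in\Pi_e$ and $f\in B_i$.
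- Each satisfies $\sigma(K_f)\ge t$, by (4) and $\sigma_i=0$.

Therefore

$$\sigma\Big(\bigcup_{e\in X_i}\Pi_e\Big)\le M-(d+1-|X_i|)\,t.$$

These four unions together contain the support of $\sigma$. Summing over $i$ gives $M\le4M-(4d-1)t$. Combining this with (5),

$$(4d-1)t\le3M=3rt+3d\le(3r+12)t.$$

Hence $4d\le3r+13$. ∎

## 6. Proof of Theorem D

*Necessity.* Suppose $C_n^r$ is a core. The difference $A_i-A_{i+1}$ of two consecutive rows has one entry $1$, one entry $-1$, and zeros elsewhere. By (1), its inner product with $B_i$ is $d$. So $d=1$ and $n=rs-1$.

*Sufficiency.* Let $n=rs-1$ with $r,s\ge2$. As in [3, 4], we will reduce a circular system to totally unimodular ones. Here the reduction uses one distinguished element.

Multiplication by $s$ permutes $\mathbb Z_n$, and it maps the members of $C_n^r$ to the sets

$$A_i=\{i,\ i+s-1,\ i+2s-1,\ \dots,\ i+(r-1)s-1\},\qquad i\in\mathbb Z_n.$$

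Define the *arcs* $B_j=\{j,\dots,j+s-1\}$. All cyclic gaps of $A_i$ have length $s$, except the gap from $i$ to $i+s-1$. Hence (1) holds with $d=1$. Circulant matrices commute, so $AB^T=B^TA=J+I$.

Let $\mathcal C$ consist of the minimal sets in

$$\{A_i:i\in\mathbb Z_n\}\ \cup\ \{R\subseteq\mathbb Z_n: 0\in R\text{ and }R\text{ meets every arc}\}.$$

Every arc is a cover of $\mathcal C$.

If a set $R$ meets every arc, then $s|R|=\sum_j|R\cap B_j|\ge rs-1$, so $|R|\ge r$. If $|R|=r$, then $R$ meets one arc $B_j$ twice and all others once. Since $B$ is nonsingular, this forces $R=A_j$. Thus $\mathcal C$ is $r$-cored, and its minimum members are the $A_i$.

Let $x$ be a vertex of $Q(\mathcal C)$. By Lemma 1, it suffices to show that $x$ is integral or equals $\frac1r\mathbf 1$. Put

$$\alpha_j=x(A_j)-1\ge0,\qquad t=x(\mathbb Z_n)-s.$$

From $B^TA=J+I$ and regularity we obtain

$$x=\sum_j\alpha_jB_j-t\mathbf 1,\qquad\sum_j\alpha_j=1+rt.\tag{6}$$

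If $t\le0$, then (6) writes $x$ as a convex combination of the arcs and $\frac1r\mathbf 1$. So $x$ is one of these points. Assume from now on that $t>0$.

**Claim.** *Every set $R$ containing $0$ satisfies*

$$c(R):=x(R)+\sum_{j:\,B_j\cap R=\emptyset}\alpha_j\ \ge\ 1.$$

*Proof.* By (6),

$$c(R)=\sum_j\alpha_j\max\{1,|R\cap B_j|\}-t|R|.\tag{7}$$

If $|R|\le r$, this is at least $1+rt-t|R|\ge1$. So let $k=|R|>r$. List $R$ as $0=p_0<\dots<p_{k-1}$, and set $p_k=n$.

Suppose $p_{l+1}-p_l>s$, and replace $p_l$ by $p_l+1$. The only arc that gains a point is $B_{p_l+1}$, which was disjoint from $R$. By (7), $c$ does not increase. By symmetry, the same holds if we instead replace $p_{l+1}$ by $p_{l+1}-1$.

Apply these moves in two rounds, keeping $0$ fixed.

1. For $l=k-1,\dots,1$ in turn, increase $p_l$ while $p_{l+1}-p_l>s$. Afterwards every gap except possibly the first is at most $s$.
2. For $l=1,\dots,k-1$ in turn, decrease $p_l$ while $p_l-p_{l-1}>s$. Afterwards every gap except possibly the last is at most $s$.

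In round 2, a point $p_l$ with $l\ge2$ moves only if $p_{l-1}$ moved. If $p_{k-1}$ moved, then all of $p_1,\dots,p_{k-1}$ moved, and $p_{k-1}$ would end at $(k-1)s>n$. This is impossible, so the last gap is also at most $s$.

The resulting set $R'$ contains $0$ and meets every arc, so it contains a member of $\mathcal C$. Hence $c(R)\ge c(R')=x(R')\ge1$. ∎

Let $z=x_0\in[0,1]$ and $K=\{j:0\notin B_j\}$. Consider the linear program

$$\max\Big\{\sum_{j\in K}\beta_j:\ \sum_{j\in K}\beta_jB_j\le x,\quad 0\le\beta_j\le\alpha_j\Big\}.$$

The arcs indexed by $K$ are intervals of $\{1,\dots,n-1\}$, so the constraint matrix is totally unimodular. The dual therefore has a 0/1 optimal solution, and the optimal value equals

$$\min_{P\subseteq\{1,\dots,n-1\}}\Big(x(P)+\sum_{j\in K:\,B_j\cap P=\emptyset}\alpha_j\Big)=\min_P\ c(P\cup\{0\})-z.$$

By the claim, this is at least $1-z$. Scaling down, we obtain a feasible $\beta$ with $\sum_j\beta_j=1-z$. Put $\beta_j=0$ for $j\notin K$, and let $x'=x-\sum_j\beta_jB_j$. Then $x'\ge0$, $x'_0=z$, and for every $i$,

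$$x'(A_i)=(1+\alpha_i)-(1-z)-\beta_i\ge z.$$

If $z=0$, then $x$ dominates a convex combination of covers. Being a vertex, it is integral.

If $z>0$, then $x'/z$ lies in

$$F=\{y\ge0:\ y_0=1,\ \ y(A_i)\ge1\text{ whenever }0\notin A_i\}\subseteq Q(\mathcal C).$$

In the original labelling of $C_n^r$, the members avoiding $0$ are intervals of $\{1,\dots,n-1\}$. So $F$ is an integral polyhedron. Therefore

$$x=\sum_j\beta_jB_j+z\cdot(x'/z)$$

is a convex combination of integral points of $Q(\mathcal C)$. Being a vertex, $x$ is integral. ∎

## 7. What remains open

Theorems B and D decide which circulants $C_n^r$, projective planes and Moore graphs are cores. They do not classify all cores. We do not know whether every Lehman matrix with $d=1$ is a core, or whether the bound in Theorem C can be replaced by an absolute constant.
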